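\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Ad{\operatorname{Ad}}
\def\diam{\operatorname{diam}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The rigidity of generalized scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

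\begin{abstract}
A right LCM monoid $S$ with a generalized scale acts on a Cantor set. The germs of this action form a groupoid, whose topological full group $V(S)$ is a Thompson-like group. We prove that the abstract group $V(S)$ always determines the image of the generalized scale. Under a transitivity assumption it determines the time evolution. Under a primitivity assumption there is rigidity of Mostow type: every isomorphism $V(S)\to V(S')$ is, up to an inner automorphism, induced by an isomorphism between the saturations of the monoids. We also classify the groups $V(S)$ for finitely generated self-replicating monoids, which solves the isomorphism problem for the R\"over--Nekrashevych groups of finitely generated self-replicating groups.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Generalized scales were introduced in \cite{ABLS} to treat the equilibrium states of several semigroup $C^*$-algebras by a single argument. They are defined on \emph{right LCM monoids}: left cancellative monoids $S$ in which $sS\cap tS$ is always empty or of the form $rS$. We write $s\perp t$ in the first case and $s\Cap t$ in the second. The \emph{core} $S_c$ consists of those $a\in S$ with $a\Cap s$ for every $s$, and $s\sim t$ means that $sa=tb$ for some $a,b\in S_c$. We use the formulation of \cite{Sta}.

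\begin{definition}\label{def:scale}
A nontrivial homomorphism $N\colon S\to\N^\times$, $s\mapsto N_s$, is a \emph{generalized scale} if, for each $n\in N(S)$,
\begin{enumerate}[(i)]
\item the set $L_n:=N^{-1}(n)/_\sim$ has $n$ elements;
\item inequivalent elements $s,t\in N^{-1}(n)$ satisfy $s\perp t$; and
\item every $s\in S$ satisfies $s\Cap t$ for some $t\in N^{-1}(n)$.
\end{enumerate}
\end{definition}

Stammeier showed in \cite{Sta} that a monoid carries at most one generalized scale, determined when there is one, and asked which structure it captures. The equilibrium states of the time evolution defined by $N$ were analyzed further in \cite{BLRS,NS}. In all of this work the monoid is given. Our subject is the opposite direction: recovering the scale, the time evolution and the monoid from the objects that they produce.

The boundary quotient of $C^*(S)$ is of little use here. For $S=\N\rtimes\langle p,q\rangle$ with coprime $p$ and $q$, its isomorphism class depends on $\gcd(p-1,q-1)$ alone \cite{BOS}. We therefore keep the diagonal subalgebra, which amounts to studying the groupoid $\CG_S$ of germs of the action of $S$ on its boundary $X$. By Rubin's theorem, $\CG_S$ carries the same information as the abstract group $V(S)$ of all homeomorphisms of $X$ that are piecewise of the form $st^{-1}$. For free monoids and their products, these are Higman--Thompson groups and their higher dimensional analogues. Self-similar group actions yield the R\"over--Nekrashevych groups, and monoids with trivial core yield groups of the kind studied in \cite{LV,LSV}. There are three questions to answer:
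\begin{enumerate}[1.]
\item Does $V(S)$ determine the submonoid $N(S)\subset\N^\times$?
\item Does $V(S)$ determine the time evolution?
\item Does $V(S)$ determine $S$?
\end{enumerate}

The first answer is yes, without any hypothesis, see Theorem~\ref{thm:scale}. The boundary is a product of boundaries of rooted trees $T_p$, one of degree $p$ for each irreducible element $p$ of $N(S)$. We show that every isomorphism of groupoids respects this decomposition locally, and that it preserves the degrees.

For the other two questions, we consider how the elements that do not contract $T_p$ act on this tree. If these actions are transitive on all levels, in the sense of Definition~\ref{def:local}, and $N(S)$ is finitely generated, then every isomorphism preserves $N$ up to a coboundary, see Theorem~\ref{thm:dynamics}. An isomorphism of $C^*$-algebras that preserves the diagonals then automatically intertwines the time evolutions, up to an inner perturbation.

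Suppose moreover that these actions are locally primitive, which is automatic if the degrees are primes. Our main rigidity result, Theorem~\ref{thm:mostow}, states that every isomorphism is then the product of an inner automorphism and isometries of the trees. Consequently, for every monoid $S'$ with a generalized scale,
\[ V(S)\cong V(S')\quad\Longleftrightarrow\quad \widehat S\cong\widehat{S'}, \]
where the saturation $\widehat S$ arises from $S$ by adjoining the isometries that belong to $V(S)$. For a monoid with trivial core, Corollary~\ref{cor:trivial} gives a simple condition for $\widehat S=S$. In that case $V(S)$ determines $S$, and $\Out V(S)\cong\Aut S$ is finite. For finitely generated self-replicating monoids, Theorem~\ref{thm:selfrep} gives a complete classification that needs no primitivity. As a special case, the R\"over--Nekrashevych groups of two finitely generated self-replicating groups of prime degree are isomorphic exactly when the self-similar actions are equivalent.

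Several earlier results concern particular classes. Products of free monoids are covered by the work of Bleak--Lanoue \cite{BL}, Dicks--Mart\'inez-P\'erez \cite{DM} and Matui \cite{Mat}, from which we take the idea of telling factors apart by local dynamics. Bruce and Li \cite{BrLi} proved groupoid rigidity for classes of algebraic actions. The closest precursor of Section~\ref{sec:selfrep} is the work of Nekrashevych \cite{Nek} on contracting groups, which we return to in Example~\ref{ex:tori}. For general higher-rank graphs, the groups were distinguished in \cite{LSV} by homological invariants, but in the one-vertex case the groupoid homology sees only the rank and a greatest common divisor \cite{FKPS}. Our use of invariant partitions follows the rigidity theory of odometers in \cite{CM,Li}. The proof of Lemma~\ref{lem:similarity} is inspired by the tidy subgroups of Willis \cite{Wil}, and local primitivity is modelled on \cite{BM}.

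The final section contains examples. For distinct odd primes $p$ and $q$ we classify an explicit family of monoids with $N(S)=\langle p,q\rangle$. It yields more than $\frac13p^{q-2}q^{p-2}$ nonisomorphic groups $V(S)$, all with the same groupoid homology and the same boundary quotient. We also show that the second and third questions have negative answers in general, so that hypotheses of the kind above are needed.

\section{Preliminaries}\label{sec:prelim}
From now on, $S$ and $S'$ are right LCM monoids with generalized scales $N$ and $N'$. Objects associated with $S'$ carry a prime. We need the following facts from \cite[Proposition~3.6]{ABLS} and \cite[Lemma~2.3, Proposition~3.1, Theorem~3.6]{Sta}.

\begin{proposition}\label{prop:known}\
\begin{enumerate}[(i)]
\item $N^{-1}(1)=S_c$.
\item $N(S)$ is the free abelian monoid on its set $I$ of irreducible elements.
\item If $sS\cap tS=rS$, then $N_r$ is the least common multiple of $N_s$ and $N_t$ in $N(S)$.
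\item If $s\sim t$, then $r\Cap s$ is equivalent to $r\Cap t$ for all $r\in S$.
\item $N$ is the only generalized scale on $S$.
\end{enumerate}
\end{proposition}

We call $|I|$ the \emph{rank} of $S$. Elements of $I$ are denoted by $p$ and $q$, although they need not be primes. The relation $m\mid n$ always refers to divisibility in $N(S)$. We write $d_p(n)$ for the exponent of $p$ in $n$, and put $d_p(s):=d_p(N_s)$.

Let $m\mid n$ and $N_s=n$. There is $t\in N^{-1}(m)$ with $s\Cap t$, and by (i) and (iii) a right LCM has the form $sa=tr$ with $a\in S_c$. If $u\in N^{-1}(m)$ also satisfies $s\Cap u$, then $u\Cap tr$ by (iv), and hence $u\sim t$. So $[s]\mapsto[t]$ is a well-defined map $L_n\to L_m$, and $[r]\mapsto[tr]$ is a bijection from $L_{n/m}$ onto its fibre over $[t]$. These maps form an inverse system, and the \emph{boundary} of $S$ is
\[ X:=\varprojlim L_n. \]
We write $x(n)\in L_n$ for the image of $x\in X$, and $x\equiv_ny$ if $x(n)=y(n)$. The set $Z(s):=\{x\mid x(N_s)=[s]\}$ is a \emph{cylinder of level} $N_s$. The formula $(sx)(N_sn):=s\,x(n)$ defines an action of $S$ on $X$, in which $s$ is a homeomorphism from $X$ onto $Z(s)$.

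For $p\in I$, the sets $L_{p^j}$ with $j\geq0$ are the levels of a rooted tree $T_p$ in which each vertex has $p$ children. Let $X_p$ be its boundary. A vertex on level $j$ defines a \emph{ball of depth} $j$ in $X_p$. We use the ultrametric $\rho_p$ and the probability measure $\mu_p$ for which such a ball has diameter and measure $p^{-j}$. A \emph{similarity of degree} $d\in\Z$ is a map that multiplies all distances by $p^{-d}$.

\begin{proposition}\label{prop:trees}\
\begin{enumerate}[(i)]
\item $Z(s)\cap Z(t)$ is empty if $s\perp t$, and equals $Z(r)$ if $sS\cap tS=rS$.
\item $X=\prod_{p\in I}X_p$, and the cylinders of level $n$ are precisely the products of balls of depths $d_p(n)$.
\item Each $s\in S$ acts as a product $\prod_ps_p$, where $s_p$ is a similarity of degree $d_p(s)$ from $X_p$ onto a ball.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $x\in Z(s)\cap Z(t)$ and $[u]=x(N_sN_t)$. Then $ua\in sS$ and $ub\in tS$ for some $a,b\in S_c$. A right LCM $c$ of $a$ and $b$ lies in $S_c$, and $uc\in sS\cap tS$. Thus $sS\cap tS=rS$ for some $r$, and $x\in Z(uc)\subset Z(r)$. The reverse inclusion is clear.

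By (i) and Proposition~\ref{prop:known}(iii), an intersection of cylinders of the levels $p^{d_p(n)}$, one for each $p$, is empty or a single cylinder of level $n$. Hence the map $L_n\to\prod_pL_{p^{d_p(n)}}$ is injective. Both sides have $n$ elements, which proves (ii).

The class $(sx)(N_sp^j)$ depends only on $x(p^j)$. So $s$ is a product of maps $s_p$, and $s_p$ sends balls of depth $j$ into balls of depth $d_p(s)+j$. As $s(X)=Z(s)$, the image of $s_p$ is a ball of depth $d_p(s)$. The induced map from the $p^j$ balls of depth $j$ to the $p^j$ balls of depth $d_p(s)+j$ in this image is surjective, hence bijective. This proves (iii).
\end{proof}

We write $x_p$ for the coordinates of $x\in X$, and $C_p$ for the factors of a cylinder $C$. The measure $\mu:=\prod_p\mu_p$ satisfies $\mu(Z(s))=N_s^{-1}$.

\begin{definition}\label{def:pseudogroup}
Let $\CP_S$ be the set of homeomorphisms between open subsets of $X$ that agree locally with maps $st^{-1}\colon Z(t)\to Z(s)$, where $s,t\in S$. Let $\CG_S$ be the groupoid of their germs, and $V(S)$ the group of homeomorphisms $X\to X$ in $\CP_S$. A \emph{boundary conjugacy} is a homeomorphism $\phi\colon X\to X'$ with $\phi\CP_S\phi^{-1}=\CP_{S'}$.
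\end{definition}

Proposition~\ref{prop:trees}(i) shows that $\CP_S$ is closed under composition. All its orbits are dense, because $sx\in Z(s)$. If $g$ agrees with $st^{-1}$ near $x$, then the degrees $d_p(g,x):=d_p(s)-d_p(t)$ and the number $N(g,x):=N_s/N_t$ depend only on the germ of $g$ at $x$. Near $x$, the map $g$ multiplies $\mu$ by $N(g,x)^{-1}$.

Boundary conjugacies are the same as isomorphisms $\CG_S\to\CG_{S'}$. They are also the same as isomorphisms of the full groups.

\begin{proposition}\label{prop:rubin}
Every isomorphism $V(S)\to V(S')$ is the conjugation by a unique boundary conjugacy.
\end{proposition}
\begin{proof}
Rubin's theorem \cite{Rub} concerns groups of homeomorphisms of locally compact Hausdorff spaces without isolated points. Its hypothesis is that, for each open $U$ and $x\in U$, the orbit of $x$ under the elements supported in $U$ is dense in a neighborhood of $x$. It states that every isomorphism between two such groups is the conjugation by a unique homeomorphism $\phi$. The hypothesis holds here, since any two disjoint cylinders are exchanged by an element of $V(S)$ supported on their union.

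If $g\in\CP_S$ moves $x$, then its germ at $x$ is the germ of an involution in $V(S)$. Every other germ is a product of two such germs. So $\CP_S$ consists of the partial homeomorphisms that agree locally with elements of $V(S)$, and $\phi$ is a boundary conjugacy.
\end{proof}

The boundary quotient of $C^*(S)$ is the $C^*$-algebra of a groupoid with unit space $X$ \cite{Star}, and $\CG_S$ is the effective quotient of that groupoid. Suppose that $\CG_S$ and $\CG_{S'}$ are Hausdorff and second countable. By Renault's theorem \cite{Ren}, every isomorphism $C^*_r(\CG_S)\to C^*_r(\CG_{S'})$ mapping $C(X)$ onto $C(X')$ is induced by a boundary conjugacy, up to multiplication by a circle-valued cocycle. The time evolution on $C^*_r(\CG_S)$ is given by $\sigma_\tau(f)(\gamma)=N(\gamma)^{i\tau}f(\gamma)$.

\begin{lemma}\label{lem:units}
Suppose that $S_c$ is the group of units $S^*$.
\begin{enumerate}[(i)]
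\item We have $Z(u)\subset Z(s)$ if and only if $u\in sS$.
\item If $f\in\CP_S$ is defined on all of $X$, then there is $n\in N(S)$ such that $f\circ s$ is given by an element of $S$ whenever $n\mid N_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
An inclusion $Z(u)\subset Z(s)$ forces $N_s\mid N_u$ by Proposition~\ref{prop:trees}(ii). So $u\sim sr$ for some $r$, which now means $u\in sS$. The converse is clear. For (ii), choose $n$ such that $f$ agrees with a single map $tr^{-1}$ on each cylinder of level $n$. If $Z(s)$ lies in this cylinder, then $s=ru$ by (i), and $f\circ s=tu$.
\end{proof}

\section{Invariance of the generalized scale}\label{sec:scale}
We first detect the factors $X_p$ by means of stable sets. For $x\in X$ and finite $J\subset I$, let
\[ E_J(x):=\{y\in X\mid y_q=x_q\text{ for all }q\in J\},\qquad E_p(x):=E_{\{p\}}(x). \]
As no $X_q$ has isolated points, the germ of $E_J(x)$ at $x$ is contained in that of $E_K(x)$ if and only if $K\subset J$.

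\begin{lemma}\label{lem:stable}
Let $h\colon X\to X$ agree on each cylinder of level $m$ with a single map of the form $st^{-1}$. For $x\in X$, let $J_h(x)$ be the finite set of all $q\in I$ with $\inf_{j\geq0}d_q(h^j,x)=-\infty$. If $m\mid n$, then
\[ W_h^n(x):=\{y\in X\mid h^jy\equiv_nh^jx\text{ for all }j\geq0\} \]
is the intersection of $E_{J_h(x)}(x)$ with a cylinder containing $x$.
\end{lemma}
\begin{proof}
If $h^iy\equiv_nh^ix$ for all $i<j$, then $h^j$ multiplies $\rho_q(x_q,y_q)$ by $q^{-d_q(h^j,x)}$. By induction on $j$, we have $y\in W^n_h(x)$ if and only if
\[ \rho_q(x_q,y_q)\leq q^{\,d_q(h^j,x)-d_q(n)}\qquad\text{for all }j\geq0\text{ and }q\in I. \]
For $q\in J_h(x)$ this says $y_q=x_q$. For any other $q$, it confines $y_q$ to a ball around $x_q$. For all but finitely many $q$, the exponent vanishes for every $j$, and this ball is $X_q$.
\end{proof}

\begin{lemma}\label{lem:charts}
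Let $\phi\colon X\to X'$ be a boundary conjugacy. There is a bijection $\pi\colon I\to I'$ with the following property. For each $p\in I$ there is $n\in N(S)$ such that, on every cylinder $C$ whose level is a multiple of $n$,
\[ \phi(x)_{\pi(p)}=\phi_C(x_p)\qquad(x\in C) \]
for a homeomorphism $\phi_C$ from $C_p$ onto a clopen subset of $X'_{\pi(p)}$.
\end{lemma}
\begin{proof}
Fix $p$ and a transversal for $L_p$. Let $\theta\colon X\to X$ be equal to $s^{-1}$ on $Z(s)$, for each $s$ in the transversal. If $p\mid n$, then the proof of Lemma~\ref{lem:stable} gives
\[ W_\theta^n(x)=\{y\mid y\equiv_nx,\ y_p=x_p\}. \]
By compactness, $h:=\phi\theta\phi^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:stable} for some $m\in N'(S')$. Since $\phi$ and $\phi^{-1}$ are uniformly continuous, there are multiples $n$ of $p$ and $m_1$ of $m$ with
\begin{equation}\label{eq:sandwich}
W_h^{m_1}(\phi x)\subset\phi(W^n_\theta(x))\subset W_h^m(\phi x)\qquad\text{for all }x\in X.
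\end{equation}
So $\phi$ maps the germ of $E_p(x)$ at $x$ onto the germ of $E'_J(\phi x)$, where $J=J_h(\phi x)$. This set $J$ is nonempty because $E_p(x)$ is not a neighborhood of $x$.

Let $q\in J$. The same argument for $\phi^{-1}$ shows that $\phi^{-1}$ maps the germ of $E'_q(\phi x)$ onto the germ of $E_K(x)$ for a nonempty set $K$. The latter germ contains that of $E_p(x)$, so $K=\{p\}$. It follows that $J=\{q\}$. Putting $\pi_x(p):=q$, we obtain a bijection $\pi_x\colon I\to I'$, whose inverse comes from $\phi^{-1}$.

We claim that $Y:=\{x\mid\pi_x(p)=q\}$ is empty or all of $X$, for fixed $p$ and $q$. Elements of $\CP_S$ and $\CP_{S'}$ are locally products, so $Y$ is invariant under $\CP_S$. As orbits are dense, it suffices to show that $Y$ is closed. By \eqref{eq:sandwich}, we have $x\in Y$ if and only if $y\mapsto\phi(y)_q$ is constant on $W_\theta^n(x)$. Let $x^k\to x$ with $x^k\in Y$, and let $y\in W^n_\theta(x)$. Replacing the coordinate $y_p$ by $x^k_p$ gives points $y^k\to y$ with $y^k\in W^n_\theta(x^k)$ for large $k$. Thus $\phi(y)_q=\lim\phi(y^k)_q=\lim\phi(x^k)_q=\phi(x)_q$, and the claim follows.

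So $\pi=\pi_x$ is independent of $x$. On each cylinder $C$ whose level is a multiple of $n$, the coordinate $\phi(x)_{\pi(p)}$ is a continuous function $\phi_C$ of $x_p$. The corresponding statement for $\phi^{-1}$ shows that $\phi_C$ is injective, once $n$ has been enlarged. The image of $\phi_C$ is a projection of the clopen set $\phi(C)$, and is therefore clopen.
\end{proof}

We call the maps $\phi_C$ the \emph{charts} of $\phi$ at $p$. Let $C$ and $D$ be cylinders with charts, and let $g\in\CP_S$ map $x\in C$ into $D$. Taking the components of the local expressions for $g$ and $\phi g\phi^{-1}$, we obtain
\begin{equation}\label{eq:intertwine}
\phi_D\circ g_p=(\phi g\phi^{-1})_{\pi(p)}\circ\phi_C\qquad\text{near }x_p.
\end{equation}

\begin{thm}\label{thm:scale}
If $V(S)\cong V(S')$, then $N(S)=N'(S')$. More precisely, every boundary conjugacy satisfies $\pi(p)=p$ for all $p\in I$.
\end{thm}
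\begin{proof}
Let $q=\pi(p)$. For a clopen set $U\subset X'_q$, let $\kappa(U)\in\Z/(q-1)\Z$ be the number of balls in a partition of $U$ into balls. This is well defined, since splitting a ball into its children raises the number by $q-1$. It is additive, and it is preserved by homeomorphisms that map all sufficiently small balls onto balls.

Let $C=Z(t)$ be a cylinder with a chart, and put $a:=\kappa(\phi_C(C_p))$. Given a ball $B\subset C_p$, choose $r\in S$ with $t_pr_p(X_p)=B$. Then $g:=trt^{-1}$ maps $C$ into itself, and $g_p(C_p)=B$. By \eqref{eq:intertwine}, the homeomorphism $\phi_Cg_p\phi_C^{-1}$ from $\phi_C(C_p)$ onto $\phi_C(B)$ maps small balls onto balls. Thus $\kappa(\phi_C(B))=a$ for every ball $B\subset C_p$.

Splitting $C_p$ into its $p$ children gives $(p-1)a=0$. On the other hand, $\phi_C(C_p)$ contains a ball. Its preimage is a disjoint union of some number $k$ of balls, so that $ka=1$. Hence $q-1$ divides $p-1$ in $\Z$. By symmetry $p=q$, and Proposition~\ref{prop:rubin} completes the proof.
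\end{proof}

\section{Rigidity of the time evolution and of the monoid}\label{sec:rigid}
An element $s$ with $d_p(s)=0$ acts on $T_p$ by a tree automorphism. This applies to the core, but also to all elements whose scale involves only the other members of $I$. In rank at least two, the following conditions can therefore hold even if the core is trivial.

\begin{definition}\label{def:local}
The monoid $S$ is \emph{locally transitive} (\emph{locally primitive}) if for each $p\in I$ there is a finite set $F_p\subset\{s\in S\mid d_p(s)=0\}$ with the following property: in the group $H_p$ generated by $\{s_p\mid s\in F_p\}$, the stabilizer of each vertex of $T_p$ acts transitively (primitively) on its children.
\end{definition}

Local transitivity says that each $H_p$ is transitive on all levels of $T_p$, or equivalently that it acts minimally on $X_p$. If $I$ consists of primes, the two conditions agree. Both persist when $F_p$ is enlarged.

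\begin{lemma}\label{lem:metric}
Let $S$ be locally transitive of finite rank, let $\phi$ be a boundary conjugacy, and let $p\in I$. There are $n\in N(S)$ and an $H_p$-invariant compatible ultrametric $\tilde\rho$ on $X_p$, with values in $\{0\}\cup\{p^{-j}\mid j\geq0\}$, such that the following holds for each cylinder $C$ of level $n$:
\begin{enumerate}[(i)]
\item $\phi_C$ is a similarity from $(C_p,\tilde\rho)$ into $(X'_p,\rho'_p)$; and
\item $\phi_C$ transforms $\mu_p$ into a constant multiple of $\mu'_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $F_p$ contains an element $e$ with $N_e=\prod_{q\neq p}q$. Choose $n$ so large that every cylinder $C$ of level $n$ has a chart at $p$, and that each $\phi f\phi^{-1}$ with $f\in F_p$ agrees on $\phi(C)$ with a single map $s't'^{-1}$. Define an ultrametric of diameter one on $C_p$ by
\[ \rho_C(\xi,\eta):=\rho'_p(\phi_C\xi,\phi_C\eta)/\diam\phi_C(C_p). \]
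An element $f\in F_p$ maps $C$ into a cylinder $D$ of level $n$, and $f_p(C_p)=D_p$. By the choice of $n$, the map $\phi_Df_p\phi_C^{-1}$ is a similarity from $\phi_C(C_p)$ onto $\phi_D(D_p)$. So $f_p\colon(C_p,\rho_C)\to(D_p,\rho_D)$ is an isometry. The same then holds for products of elements of $F_p$.

Suppose that $C$ and $\tilde C$ have level $n$, and that $C_p=\tilde C_p$. Since $e$ contracts all the other coordinates, a high power of $e$ maps $C$ and $\tilde C$ into one cylinder $D$ of level $n$. Hence $\rho_C=\rho_{\tilde C}$. We can therefore define $\tilde\rho$ to be $\rho_C$ on each $C_p$, and to be $1$ on pairs of points from different balls of depth $d_p(n)$. This ultrametric is $H_p$-invariant and satisfies (i).

Let $\CB_j$ be the partition of $X_p$ into closed $\tilde\rho$-balls of radius $p^{-j}$, and write $\diam\phi_C(C_p)=p^{-k_C}$. As $\phi_C(C_p)$ is clopen, for all large $j$ the chart $\phi_C$ maps each member of $\CB_j$ in $C_p$ onto a ball of depth $j+k_C$. In particular, each member of $\CB_j$ splits into $p$ members of $\CB_{j+1}$. The group $H_p$ preserves $\mu_p$, and it is transitive on $\CB_j$ by minimality. So there is $\lambda>0$ such that
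\begin{equation}\label{eq:measure}
\mu_p(B)=\lambda p^{-j}\qquad\text{for all large }j\text{ and all }B\in\CB_j.
\end{equation}
Thus $\phi_C$ multiplies measures by $p^{-k_C}/\lambda$.
\end{proof}

\begin{thm}\label{thm:dynamics}
Suppose that $S$ is locally transitive of finite rank, or that a finite subset of $S_c$ generates a group acting minimally on $X$. Let $S'$ be arbitrary. For every boundary conjugacy $\phi\colon X\to X'$ there is a locally constant function $b\colon X\to(0,\infty)$ such that $\mu'(\phi U)=\int_Ub\,d\mu$ for all Borel sets $U$, and
\begin{equation}\label{eq:coboundary}
N'(\phi g\phi^{-1},\phi x)=b(gx)^{-1}N(g,x)\,b(x)
\end{equation}
whenever $g\in\CP_S$ is defined at $x$.

If $\CG_S$ and $\CG_{S'}$ are Hausdorff and second countable, and $\Theta\colon C^*_r(\CG_S)\to C^*_r(\CG_{S'})$ is an isomorphism mapping $C(X)$ onto $C(X')$, then $\Theta^{-1}\sigma'_\tau\Theta=\Ad(b^{-i\tau})\circ\sigma_\tau$ for such a function $b$.
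\end{thm}
\begin{proof}
In the first case, $\phi$ is the product of its charts on every sufficiently small cylinder, and Lemma~\ref{lem:metric}(ii) provides $b$.

In the second case, let $F\subset S_c$ be the finite set. Choose $n$ such that each $\phi f\phi^{-1}$ with $f\in F$ agrees with a single map $s't'^{-1}$ on $\phi(C)$, for each cylinder $C$ of level $n$. The elements of $F$ permute these cylinders. Define a measure $\nu$ on $X$ by $\nu(U):=\mu'(\phi U)/\mu'(\phi C)$ for $U\subset C$. It is invariant under $F$. The group generated by $F$ is transitive on the cylinders of each level, so $\nu$ is a multiple of $\mu$. This provides $b$ again.

Formula \eqref{eq:coboundary} is now the chain rule for Radon--Nikodym derivatives. The last statement follows from Renault's theorem, because multiplication by a circle-valued cocycle commutes with $\sigma$.
\end{proof}

Under local primitivity, the charts preserve the trees as well as the measures.

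\begin{lemma}\label{lem:similarity}
If $S$ is locally primitive of finite rank, then every boundary conjugacy is locally a product of similarities $X_p\supset C_p\to X'_p$.
\end{lemma}
\begin{proof}
Fix $p$, and keep the notation from the proof of Lemma~\ref{lem:metric}. Let $\CA_i$ be the partition of $X_p$ into balls of depth $i$. Choose $s\in N^{-1}(p)$, and let $z\in X_p$ be the fixed point of the contraction $u:=s_p$. Denote by $A_i\in\CA_i$ and $B_j\in\CB_j$ the members containing $z$. Then $u(A_i)=A_{i+1}$ for all $i$.

By \eqref{eq:intertwine} and Lemma~\ref{lem:metric}(i), the map $u$ is a similarity for $\tilde\rho$ near $z$. So there is an integer $k$ with $u(B_j)=B_{j+k}$ for all large $j$. As $u$ divides $\mu_p$ by $p$, formula \eqref{eq:measure} shows that $k=1$. Fix $j_0$ such that $u(B_j)=B_{j+1}$ for $j\geq j_0$, and fix $i$ with $A_i\subset B_{j_0}$. The sets $W_j:=A_i\cap B_j$ satisfy
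\[ u(W_j)\subset W_{j+1}\subset W_j\qquad(j\geq j_0). \]

We show by induction that each $W_j$ with $j\geq j_0$ is one of the balls $A_a$. We have $W_{j_0}=A_i$. If $W_j=A_a$, then $A_{a+1}\subset W_{j+1}\subset A_a$. The set $W_{j+1}$ belongs to the common refinement of $\CA_i$ and $\CB_{j+1}$, which is an $H_p$-invariant partition. The stabilizer of $A_a$ in $H_p$ is transitive on the children of $A_a$, and the child $A_{a+1}$ lies in $W_{j+1}$. Hence $W_{j+1}$ is a union of children, and these form a block of imprimitivity for the stabilizer. By primitivity, $W_{j+1}$ is $A_a$ or $A_{a+1}$.

For large $j$ we have $W_j=B_j$, so $B_j=A_a$ for some $j\geq j_0$ and some $a$. Applying powers of $u$ gives $B_{j+l}=A_{a+l}$ for all $l\geq0$. As $H_p$ is transitive on both partitions, $\CB_{j+l}=\CA_{a+l}$. Thus $\tilde\rho$ is a constant multiple of $\rho_p$ on small balls, and Lemma~\ref{lem:metric}(i) gives the claim.
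\end{proof}

\begin{definition}\label{def:saturation}
The \emph{saturation} $\widehat S$ of $S$ is the monoid of all maps $g\colon X\to X$ in $\CP_S$ that are products of similarities $g_p\colon X_p\to X_p$.
\end{definition}

The counting argument in Proposition~\ref{prop:trees}(iii) shows that a similarity $X_p\to X_p$ has a ball as its image. So the image of $g\in\widehat S$ is a cylinder $Z(s)$, and $g=sf$ for the unit $f=s^{-1}g$. The group $\widehat S^*$ consists of the products of isometries that lie in $V(S)$. Moreover, $g\in h\widehat S$ holds if and only if $g(X)\subset h(X)$. It follows that $\widehat S$ is a right LCM monoid with core $\widehat S^*$ and generalized scale $g\mapsto\mu(gX)^{-1}$. It has the same trees, the same boundary and the same pseudogroup as $S$.

\begin{thm}\label{thm:mostow}
Let $S$ be locally primitive of finite rank, and let $S'$ be arbitrary.
\begin{enumerate}[(i)]
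\item Every boundary conjugacy $X\to X'$ has the form $\psi\circ v$, where $v\in V(S)$ and $\psi$ is a product of isometries $X_p\to X'_p$ with $\psi\widehat S\psi^{-1}=\widehat{S'}$.
\item $V(S)\cong V(S')$ if and only if $\widehat S\cong\widehat{S'}$.
\item $\Out V(S)$ is isomorphic to the quotient of $\Aut\widehat S$ by the conjugations with units.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:similarity}, a boundary conjugacy $\phi$ is a product of similarities on some cylinder $Z(s)$, which it maps onto a cylinder $Z(s')$. Then $\psi:=s'^{-1}\phi s$ is a boundary conjugacy from $X$ onto $X'$. It is a product of surjective similarities $X_p\to X'_p$, that is, of isometries. Hence it conjugates $\widehat S$ onto $\widehat{S'}$. The homeomorphism $v:=\psi^{-1}\phi=s^{-1}\circ(\phi^{-1}s'\phi)$ of $X$ lies in $\CP_S$. This proves (i).

Conversely, an isomorphism $\widehat S\to\widehat{S'}$ preserves the generalized scales by Proposition~\ref{prop:known}(v). It therefore induces compatible bijections $L_n\to L'_n$, and is the conjugation by a product of isometries $\psi$. This $\psi$ is a boundary conjugacy. It is unique because $\psi(gX)=(\psi g\psi^{-1})(X')$ for $g\in\widehat S$. Together with Proposition~\ref{prop:rubin}, this proves (ii).

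For $S'=S$, we have identified $\Aut V(S)$ with the group of all boundary conjugacies, and $\Aut\widehat S$ with the subgroup of those that are products of isometries. By (i), this subgroup meets every coset of $V(S)$. Its intersection with $V(S)$ is $\widehat S^*$, which proves (iii).
\end{proof}

If the core is trivial, then $s$ is determined by $Z(s)$, so $S$ is a submonoid of $\widehat S$. Equality can be tested on the finite sets $N^{-1}(p)$.

\begin{corollary}\label{cor:trivial}
Let $S$ be locally primitive of finite rank, with trivial core. Suppose that there is no $p\in I$ for which composition on the left with a product of isometries $f\neq1$ permutes $N^{-1}(p)$. Then $\widehat S=S$. If $S'$ acts faithfully on its boundary, then
\[ V(S)\cong V(S')\quad\Longleftrightarrow\quad S\cong S'. \]
Moreover, $\Out V(S)\cong\Aut S$, and this group is finite.
\end{corollary}
\begin{proof}
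Suppose that $\widehat S^*$ is nontrivial. By Lemma~\ref{lem:units}(ii), there are $f\in\widehat S^*\setminus\{1\}$ and $n$ with $fN^{-1}(n)\subset S$. Choose such a pair with $n$ as small as possible. Clearly $n\neq1$, and $n\notin I$ by hypothesis. So $n=mp$ with $p\in I$ and $m\neq1$. By minimality there is $s\in N^{-1}(m)$ with $fs\notin S$, say $fs=tf_1$ with $t\in S$ and $f_1\in\widehat S^*\setminus\{1\}$. For $r\in N^{-1}(p)$, the map $tf_1r=fsr$ lies in $S$, and hence in $tS$ by Lemma~\ref{lem:units}(i). Thus $f_1N^{-1}(p)\subset S$, which contradicts minimality. So $\widehat S=S$.

If $V(S)\cong V(S')$, then $\widehat{S'}\cong S$ has no nontrivial units, so that $\widehat{S'}=S'$. The converse is clear, and the statement on $\Out V(S)$ is Theorem~\ref{thm:mostow}(iii). Finally, an automorphism of $S$ permutes the finite generating set $\bigcup_pN^{-1}(p)$.
\end{proof}

\section{Classification of self-replicating monoids}\label{sec:selfrep}
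We now turn to monoids with a large core. For these, a classification is possible without primitivity.

\begin{definition}\label{def:selfrep}
The monoid $S$ is \emph{self-replicating} if it acts faithfully on $X$, and left multiplication by $G:=S^*$ is transitive on each $N^{-1}(n)$.
\end{definition}

In this case $S_c=G$, and $G$ acts minimally on $X$. The monoid $S$ is finitely generated if and only if $G$ is finitely generated and the rank is finite. Since $su$ and $us$ have the same scale,
\begin{equation}\label{eq:ore}
\text{for all }s,u\in S\text{ there is }u_1\in S\text{ with }su=u_1s\text{ and }N_{u_1}=N_u.
\end{equation}

A nonempty clopen set $Y\subset X$ is a \emph{block} if its $G$-translates are pairwise equal or disjoint. They then partition $X$, and their number is the \emph{index} of $Y$. Blocks thus correspond to certain subgroups of finite index in $G$. A block is \emph{stable} if $uY\subset Y$ for some $u\in S$ with $d_p(u)>0$ for all $p\in I$. We put
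\[ S_Y:=\{s|_Y\mid s\in S,\ sY\subset Y\},\qquad g_S:=\gcd\{p-1\mid p\in I\}. \]

\begin{lemma}\label{lem:block}
Let $S$ and $S'$ be finitely generated and self-replicating, and let $Y\subset X$ be a stable block.
\begin{enumerate}[(i)]
\item Every germ of $\CP_S$ with source and range in $Y$ is the germ of $ab^{-1}$ for some $a,b\in S_Y$.
\item Every isomorphism $S'\to S_Y$ is the conjugation by a homeomorphism $X'\to Y$.
\item Some element of $\CP_S$ maps $X$ onto $Y$ if and only if the index of $Y$ is congruent to $1$ modulo $g_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be as in the definition of stability, and let $j\geq1$. The $G$-translates of $u^jY$ cover $X$, and if $gu^jY$ meets $Y$, then $gY=Y$. So each $y\in Y$ lies in a set $wY\subset Y$ with $N_w=N_u^j$. As $j$ grows, the cylinders $Z(w)\supset wY$ shrink to $y$.

For (i), consider the germ of $st^{-1}$ at $y$. Choose $w$ as above with $Z(w)\subset Z(t)$ and $st^{-1}(wY)\subset Y$. Then $w=tr$ by Lemma~\ref{lem:units}(i), and we can take $a=sr|_Y$ and $b=w|_Y$.

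For (ii), let $y\in aY$ with $a=s|_Y\in S_Y$. For large $j$ we have $wY\subset aY$ and $Z(w)\subset Z(s)$. Hence $w=sr$ with $rY\subset Y$, so that $w|_Y\in aS_Y$. It follows that a set
\[ (a_1Y\cap\dots\cap a_kY)\setminus(b_1Y\cup\dots\cup b_lY),\qquad a_i,b_i\in S_Y, \]
is nonempty if and only if the $a_i$ have a common right multiple in $S_Y$ that has no common right multiple with any $b_i$. The same criterion holds for $S'$ acting on $X'$. The sets $aY$ and $Z(s')$ generate the Boolean algebras of clopen subsets of $Y$ and $X'$. So an isomorphism $\vartheta\colon S'\to S_Y$ induces an isomorphism of these algebras, and thus a homeomorphism $\psi\colon X'\to Y$ with $\psi(Z(s'))=\vartheta(s')Y$. Applying this identity to products $s't'$ shows that $\psi s'=\vartheta(s')\psi$.

For (iii), let $\kappa(U)\in\Z/g_S\Z$ be the number of cylinders in a partition of a clopen set $U$ into cylinders. This is well defined because $N_s\equiv1$ modulo $g_S$ for all $s$, and it is invariant under $\CP_S$. If $k$ is the index of $Y$, then $k\kappa(Y)=\kappa(X)=1$. So $k\equiv1$ is equivalent to $\kappa(Y)=1$, and it is necessary. Conversely, splitting a cylinder raises the number of parts by any chosen $p-1$, and every large multiple of $g_S$ is a sum of such numbers. If $\kappa(Y)=1$, we can therefore partition $X$ and $Y$ into equally many cylinders, and match these by maps $st^{-1}$.
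\end{proof}

\begin{thm}\label{thm:selfrep}
Let $S$ and $S'$ be finitely generated and self-replicating. Then $V(S)\cong V(S')$ if and only if $S'\cong S_Y$ for a stable block $Y\subset X$ whose index is congruent to $1$ modulo $g_S$.

If $G$ acts primitively on $L_p$ for each $p\in I$, then $V(S)\cong V(S')$ if and only if $S\cong S'$.
\end{thm}
\begin{proof}
Suppose first that $S'\cong S_Y$ for such a block. By Lemma~\ref{lem:block}(i) and (ii), a homeomorphism $X'\to Y$ conjugates $\CP_{S'}$ onto the restriction of $\CP_S$ to $Y$. By Lemma~\ref{lem:block}(iii), this restriction is conjugate to $\CP_S$. So $V(S)\cong V(S')$.

For the converse, we identify $X'$ with $X$ by a boundary conjugacy. Then $S$ and $S'$ are monoids of maps $X\to X$ that generate the same pseudogroup. We claim that there are $n\in N(S)$ and $n'\in N'(S')$ with
\begin{equation}\label{eq:absorb}
S't\subset S\quad\text{whenever }n\mid N_t,\qquad Ss'\subset S'\quad\text{whenever }n'\mid N'_{s'}.
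\end{equation}
By symmetry, it suffices to find $n'$. Let $F$ be a finite generating set of the monoid $S$. Lemma~\ref{lem:units}(ii) gives $m'$ such that $Fs'\subset S'$ whenever $m'\mid N'_{s'}$. The action of $S$ is equicontinuous. So there is $n'$ such that each $w\in S$ maps each $S'$-cylinder of level $n'$ into an $S'$-cylinder of level $m'$. Let $n'\mid N'_{s'}$. If $w\in S$ satisfies $ws'\in S'$, then $m'\mid N'_{ws'}$, and hence $Fws'\subset S'$. Induction on the word length of $w$ proves \eqref{eq:absorb}.

Now choose $r',s'\in S'$ and $t\in S$ with $n'\mid N'_{r'}$, $n\mid N_t$ and
\[ s'X\subset tX\subset r'X. \]
Then $s'\in r'S'$, so that $n'\mid N'_{s'}$. Put $\psi:=t^{-1}s'$ and $Y:=\psi(X)$. Below we use the following observation, obtained by comparing the diameters of projections. If a product of similarities maps a nonempty clopen set into itself, then all its degrees are nonnegative. If it maps the set onto itself, they vanish.

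\emph{We have $\psi S'\psi^{-1}=S_Y$.} Let $u'\in S'$, and write $s'u'=u'_1s'$ by \eqref{eq:ore}. Then $v:=u'_1t$ lies in $S$. The map $vt^{-1}$ agrees with $u_1'$ on $tX$, and thus maps $s'X$ into itself. So $N_t\mid N_v$, and $vX$ meets $tX$. Hence $v=tu$ for some $u\in S$. From $tu\psi=u'_1s'=t\psi u'$ we get $u\psi=\psi u'$, that is, $\psi u'\psi^{-1}=u|_Y\in S_Y$.

Conversely, let $u\in S$ with $uY\subset Y$, and write $tu=u_1t$. Then $u_1s'\in S'$, and $u_1s'X=tuY\subset tY=s'X$. So $u_1s'=s'u'$ for some $u'\in S'$, and again $u\psi=\psi u'$.

\emph{The set $Y$ is a block.} Let $g\in G$, and write $tg=g_1t$ with $g_1\in G$. Then $v':=g_1r'$ lies in $S'$. The map $v'r'^{-1}$ agrees with $g_1$ on $tX$, which it maps onto itself. So $N'_{v'}=N'_{r'}$, and it follows that $g_1s'\in S'$ has the same scale as $s'$. Thus $t(gY)=g_1s'X$ and $tY=s'X$ are equal or disjoint.

\emph{The block $Y$ is stable.} Choose $u'\in S'$ all of whose degrees are positive, and let $u|_Y=\psi u'\psi^{-1}$. The sets $u^jY$ shrink to a point, so all degrees of $u$ are positive.

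As $\psi\in\CP_S$, the condition on the index follows from Lemma~\ref{lem:block}(iii). This proves the first statement.

Finally, let $G$ act primitively on each $L_p$, and let $N_s$ be a power of $p$. By \eqref{eq:ore}, the stabilizer of $[s]$ induces on the children of $[s]$ all the permutations that $G$ induces on $L_p$. So $S$ is locally primitive. By Theorem~\ref{thm:mostow}(i), we may take the boundary conjugacy above to be a product of isometries. Then $Y$ is a cylinder $Z(r)$. Lemma~\ref{lem:units}(i) and \eqref{eq:ore} give $S_Y=rSr^{-1}\cong S$.
\end{proof}

\section{Examples and challenges}\label{sec:examples}

\subsection{Self-similar group actions}
Let $(G,\mathsf X)$ be a faithful self-similar action, and let $S=\mathsf X^*\bowtie G$ be the associated monoid, see \cite[Subsection~5.1]{Sta}. It has rank one, its boundary is $\mathsf X^\N$, and $V(S)$ is the R\"over--Nekrashevych group of the action. The monoid is self-replicating exactly when the action is self-replicating in the usual sense: $G$ is transitive on $\mathsf X$, and $\{g|_x\mid g(x)=x\}=G$ for $x\in\mathsf X$. Two actions are \emph{equivalent} if their monoids are isomorphic. This means that there is an isomorphism of the groups together with a compatible isomorphism of the bimodules $\mathsf X\cdot G$.

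Theorem~\ref{thm:selfrep} thus classifies the R\"over--Nekrashevych groups of all finitely generated self-replicating groups, with no contraction or finite-state assumption. In particular:

\begin{corollary}
Let $(G,\mathsf X)$ and $(H,\mathsf Y)$ be faithful self-replicating actions of finitely generated groups. Suppose that $|\mathsf X|$ is prime or, more generally, that $G$ is primitive on $\mathsf X$. Then their R\"over--Nekrashevych groups are isomorphic if and only if the actions are equivalent.
\end{corollary}

\subsection{\texorpdfstring{The ax$+$b-semigroups}{The ax+b-semigroups}}
Let $P$ be a nonempty set of primes and $S=\N\rtimes\langle P\rangle$. Here $X=\prod_{p\in P}\Z_p$, and the core element $(1,1)$ acts minimally. Theorem~\ref{thm:dynamics} applies even if $P$ is infinite. So the time evolution for $\N\rtimes\N^\times$ is determined, up to an inner perturbation, by the boundary quotient and its diagonal.

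For $2\leq|P|<\infty$, consider the submonoid $U=\{(a,n)\in S\mid a<n\}$, compare \cite{BOS}. It has trivial core, and the same levels and boundary as $S$. For distinct $p,q\in P$, the element $(a,p)$ acts on $\Z_q$ by $z\mapsto pz+a$. The quotients of these maps are the translations by integers of modulus less than $p$, so $U$ is locally primitive. Suppose that a product of isometries $f\neq1$ permutes $N^{-1}(p)$. Then $f$ has finite order, whereas $f_q$ is a translation by a nonzero integer, which is absurd. By Corollary~\ref{cor:trivial}, the group $V(U)$ determines $U$ and has a finite outer automorphism group.

\subsection{Many monoids with the same scale}
Let $p$ and $q$ be distinct odd primes. For arbitrary functions $\alpha\colon\Z/p\to\Z/q$ and $\beta\colon\Z/q\to\Z/p$, let $S_{\alpha,\beta}$ be the monoid with generators $a_i$ for $i\in\Z/p$ and $b_j$ for $j\in\Z/q$, and relations
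\[ a_i\,b_{j-\alpha(i)}=b_j\,a_{i-\beta(j)}\qquad(i\in\Z/p,\ j\in\Z/q). \]
Each word $a_ib_k$ and each word $b_ja_k$ occurs in exactly one relation. So $S_{\alpha,\beta}$ is a $2$-graph with one vertex \cite[Section~6]{KP}: an element factors uniquely according to each splitting of its bidegree. Every pair $a_i,b_j$ has exactly one common right multiple of bidegree $(1,1)$, and filling rectangles square by square shows that $S_{\alpha,\beta}$ is right LCM. Its core is trivial, and $N_{a_i}=p$, $N_{b_j}=q$ defines a generalized scale.

We call $(\alpha,\beta)$ \emph{admissible} if neither of the functions
\[ i\mapsto\sum_{j\in\Z/q}\alpha(i-\beta(j)),\qquad j\mapsto\sum_{i\in\Z/p}\beta(j-\alpha(i)) \]
is identically zero. In that case neither $\alpha$ nor $\beta$ is constant.

\begin{thm}\label{thm:family}
Let $(\alpha,\beta)$ be admissible, and let $(\alpha',\beta')$ be arbitrary. Then $V(S_{\alpha,\beta})\cong V(S_{\alpha',\beta'})$ if and only if there are affine bijections $u(i)=u_1i+u_0$ of $\Z/p$ and $w(j)=w_1j+w_0$ of $\Z/q$ with
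\[ \alpha'\circ u=w_1\alpha\qquad\text{and}\qquad\beta'\circ w=u_1\beta. \]
The admissible pairs yield more than $\frac13p^{q-2}q^{p-2}$ pairwise nonisomorphic groups.
\end{thm}
\begin{proof}
We verify the hypotheses of Corollary~\ref{cor:trivial}. By symmetry, it suffices to consider the action of the $a_i$ on $X_q=(\Z/q)^\N$. The automorphisms $g_i:=(a_i)_q$ satisfy
\[ g_i(k\xi)=(k+\alpha(i))\,g_{i-\beta(k+\alpha(i))}(\xi). \]
So they generate a subgroup $H$ of the pro-$q$ group of those tree automorphisms $g$ that act on the children of each vertex $v$ by a translation $c(g,v)\in\Z/q$.

Let $\ell_m(g)$ be the sum of the $c(g,v)$ over all vertices $v$ on level $m$. Then $\ell_m(g_i)=(\nu^{*m}*\alpha)(i)$, where $\nu:=\sum_j\delta_{\beta(j)}$ lies in the group ring $(\Z/q)[\Z/p]$. This commutative ring is semisimple, and $\nu*\alpha\neq0$ by admissibility. Hence $\nu^{*m}*\alpha\neq0$, so $\ell_m$ does not vanish on $H$ for any $m\geq0$.

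Suppose that $H$ is transitive on level $m$, but that the stabilizer of a vertex $v_0$ on this level fixes its children. Then $e(gv_0):=c(g,v_0)$ is well defined, and $c(g,v)=e(gv)-e(v)$ for all $g\in H$ and all $v$ on level $m$. Summing over $v$ gives $\ell_m(H)=0$, a contradiction. By induction, $H$ is transitive on all levels. As $p$ and $q$ are prime, $S_{\alpha,\beta}$ is locally primitive.

Next, $g_i=g_{i'}$ implies $g_{i-\beta(j)}=g_{i'-\beta(j)}$ for all $j$. Since $\beta$ takes a nonzero value, this equivalence relation on $\Z/p$ is invariant under all translations. It has more than one class because $\alpha$ is not constant, so the $g_i$ are distinct. Now let $f$ be a product of isometries that permutes the $a_i$. Then $f_q$ lies in $H$, and the group $\langle f_q\rangle$ acts freely on the $p$ elements $g_i$. So the order of $f_q$ divides $p$ and is a power of $q$. Hence $f_q=1$. It follows that $fa_i=a_i$ for all $i$, and thus $f=1$.

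By Corollary~\ref{cor:trivial}, the groups are isomorphic if and only if the monoids are. An isomorphism of the monoids is given by permutations $u$ and $w$ of the two index sets, and it satisfies $w(k+\alpha(i))=w(k)+\alpha'(u(i))$. As $\alpha$ takes a nonzero value, $w$ is affine and $\alpha'\circ u=w_1\alpha$. The same applies to $u$. Conversely, such affine maps preserve the relations.

If $\beta$ is not constant, then $\nu\neq0$, so at most a proportion $1/q$ of all $\alpha$ satisfies $\nu*\alpha=0$. The proportion of inadmissible pairs is therefore at most $p^{1-q}+q^{-1}+q^{1-p}+p^{-1}<\frac23$. There are $q^pp^q$ pairs, and each isomorphism class contains fewer than $p^2q^2$ admissible ones.
\end{proof}

All these $2$-graphs are aperiodic \cite{DY}. By \cite{Ev} and the Kirchberg--Phillips theorem, their $C^*$-algebras are isomorphic to $\CO_p\otimes\CO_q$, and by \cite{FKPS} their groupoids have the same homology.

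\subsection{The limits of rigidity}
The first example shows that Theorem~\ref{thm:dynamics} fails without a transitivity assumption. It belongs to the class of automorphisms described in \cite{BCMNO}.

\begin{example}[Thompson's group]
Let $S$ be the free monoid on $\{0,1\}$, and let $\epsilon$ be the permutation of $\{0,1,2,\dots\}$ that exchanges $0$ and $1$. The formulas $\phi(0^j1\xi)=0^{\epsilon(j)}1\,\phi(\xi)$ and $\phi(0^\infty)=0^\infty$ define a continuous involution of $X$. It conjugates the generator $1$ to $01$. It conjugates the generator $0$ to a map that agrees with $0$ on $Z(00)$, and with prefix replacements on $Z(1)$ and $Z(01)$. So $\phi$ is a boundary conjugacy. It takes a germ of scale $2$ at the fixed point $1^\infty$ to a germ of scale $4$, which rules out \eqref{eq:coboundary}.
\end{example}

The second example shows that proper blocks do occur in Theorem~\ref{thm:selfrep}, so that primitivity cannot be omitted from its last statement.

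\begin{example}[Two expanding matrices]\label{ex:tori}
Consider
\[ A=\begin{pmatrix}2&0\\0&4\end{pmatrix},\qquad B=\begin{pmatrix}2&0\\1&4\end{pmatrix}. \]
The monoids $S=\Z^2\rtimes_A\N$ and $S'=\Z^2\rtimes_B\N$ are finitely generated and self-replicating, with $I=\{8\}$ and $g_S=7$. The lattice with basis $(2,2)$, $(0,4)$ is $A$-invariant of index $8$, and $A$ acts on it by the matrix $B$. Its closure $Y$ in $X=\Z_2^2$ is a stable block of index $8$, and $S_Y\cong S'$. Hence $V(S)\cong V(S')$. However, $S\not\cong S'$, because the groups of units induce the permutation groups $\Z/2\oplus\Z/4$ and $\Z/8$ on the first level.

These two groups are also the deck groups of the expanding endomorphisms of the $2$-torus given by $A$ and $B$, so the endomorphisms are not topologically conjugate. The assertion in \cite{Nek} that an expanding covering is determined up to conjugacy by its group therefore appears to need a qualification such as primitivity. None of our proofs relies on \cite{Nek}.
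\end{example}

We have not classified the groups $V(S)$ for monoids that fail to be locally transitive, where Theorem~\ref{thm:scale} remains available. It would also be interesting to find a counterpart of the blocks of Theorem~\ref{thm:selfrep} for locally transitive monoids with trivial core that are not locally primitive.

\end{document}
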